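\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\td}{\widetilde{\partial}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the Superspecial Hecke Orbit in Siegel and Unitary Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
The superspecial points of $\mathcal A_g$ in characteristic $p$ form a finite Hecke orbit, defined over the field with $q=p^2$ elements. A subvariety of codimension $c$ should contain a proportion of about $q^{-c}$ of them, while B\'ezout's theorem gives only $q^{-c/2}$. We prove that the proportion is $O\big(q^{-c(1-4\sqrt{c/g})}\big)$ for every subvariety of bounded degree. The exponent is asymptotically optimal as $c/g\to0$. We prove the same estimate for unitary Shimura varieties at inert primes. The proof combines Stepanov's method with a zero estimate in which $p$-curvature takes the place of monodromy.
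\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history.}
The Hecke orbit conjecture of Chai and Oort says that a prime-to-$p$ Hecke orbit satisfies no algebraic equations beyond those of its central leaf. Chai \cite{Chai} proved it for ordinary points of $\mathcal A_g$. Xiao \cite{Xiao} treated certain Newton strata of PEL type that contain hypersymmetric points. For Shimura varieties of Hodge type, the ordinary case is due to van Hoften \cite{vH}, and the general case, under a mild assumption on $p$, to D'Addezio and van Hoften \cite{DvH}.

On the basic stratum the leaves are finite, and density in a leaf tells us nothing about how an orbit sits in the ambient variety. The first example is the set $\Sigma$ of superspecial points of $\mathcal A_g$. It is a single Hecke orbit, made up of hypersymmetric points. With $D=\dim\mathcal A_g$, the mass formula \cite{Ek} gives $\#\Sigma\asymp p^D$, and all points of $\Sigma$ are defined over $\mathbb F_q$, where $q=p^2$. For this orbit the question behind the conjecture becomes a counting problem: as $p$ grows, how many of its points can lie on a subvariety $V$ of codimension $c$ and bounded degree?

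Shankar and Tsimerman \cite{ST} proposed treating isogeny classes over finite fields as random sets of rational points. Applied to $\Sigma$, this model predicts about
\[
q^{-c}\,\#\Sigma\asymp p^{D-2c}
\]
points on $V$. See \cite{KHH} for the related problem of counting superspecial curves, and \cite{Ri} for Zariski closures of supersingular points on a product of two modular curves as $p$ varies.

The prediction is hard to approach because $\#\Sigma$ is only the square root of $\#\mathcal A_g(\mathbb F_q)$, the size of the error term in the Riemann hypothesis. The Hasse--Witt matrix cuts out $\Sigma$ by equations of degree $O(p)$, so B\'ezout's theorem gives the bound $O(p^{D-c})$. We know of no published improvement of this bound for general $V$.

\subsection{Overview of results.}
Let $\mathscr S$ be either a Siegel modular variety of genus $g$ (case C), or a unitary Shimura variety of signature $(g,g')$, $g\le g'$, attached to an imaginary quadratic field (case A). Let $D$ be its relative dimension, and measure degrees in a fixed projective embedding. Let $k$ be an algebraically closed field whose characteristic $p$ is a prime of good reduction, inert in case A. Details are in Section \ref{shimura}.

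\begin{thm}\label{main}
For every $\Delta$ there is a constant $C=C(\mathscr S,\Delta)$, independent of $p$, such that every closed subvariety $V\subseteq\mathscr S_k$ of codimension $c$ and degree at most $\Delta$ contains at most
\[
C\,p^{\,D-2c+8c\sqrt{c/g}}
\]
superspecial points.
\end{thm}

Thus a hypersurface contains $O(p^{D-2+8/\sqrt g})$ superspecial points. There is no hypothesis on the monodromy or the singularities of $V$, and $V$ need not lift to characteristic $0$.

The theorem implies that modular functions take nearly as many values on $\Sigma$ as the field $\mathbb F_q$ allows.

\begin{cor}\label{values}
Let $f=(f_1,\dots,f_c)$ be algebraically independent rational functions on $\mathcal A_g$ over $\mathbb Q$, and put $\epsilon=4\sqrt{c/g}$. Choose a dense open subscheme $U$ of the coarse moduli scheme $\mathcal A_g$ over $\mathbb Z$ on which $f$ is a flat morphism to $\mathbb A^c$. Let $\Sigma_U$ be the set of superspecial points of $U$ in characteristic $p$. For large $p$, the map $f:\Sigma_U\to\mathbb F_q^c$ has the following properties.
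\begin{enumerate}
\item Each fiber contains a proportion $O(q^{-c(1-\epsilon)})$ of $\Sigma_U$, and some fiber contains a proportion at least $q^{-c}$.
\item The image has $\gg q^{c(1-\epsilon)}$ elements.
\item For any $\delta>0$, the average of $\chi\circ f$ over $\Sigma_U$ has absolute value at most $q^{-\delta}$ for all but $O(q^{c\epsilon+2\delta})$ additive characters $\chi$ of $\mathbb F_q^c$.
\end{enumerate}
\end{cor}

\begin{rmk}
By part (1), the term $D-2c$ in Theorem \ref{main} cannot be lowered. The theorem improves on B\'ezout's bound exactly when $c<g/64$. A restriction of this order is necessary: the product locus $\mathcal A_1\times\mathcal A_{g-1}$ has codimension $c=g-1$ and contains $\asymp p^{D-c}$ superspecial points.
\end{rmk}

\subsection{Overview of strategy.}
The Gauss--Manin connection defines a foliation on the bundle of flags in de Rham cohomology. The conjugate filtration is a leaf, given by functions of degree $O(p)$. It meets the Hodge filtration exactly at the superspecial points. We construct a polynomial $P$ of degree $O(m)$ in the flag coordinates that vanishes to a larger order $T$, in the directions of the foliation, along the Hodge filtration over $V$. Both $m$ and $T$ are slightly smaller than $p$. The superspecial points then fall into two parts.

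\begin{itemize}
\item The isolated part: near these points, $P$ and its derivatives cut out only the Hodge filtration in a general linear slice. On the conjugate filtration they give zeros of high multiplicity, which B\'ezout's theorem counts.
\item The non-isolated part: these points lie on a further subvariety $Y$ along which $P$ vanishes to high order.
\end{itemize}

The difficulty is in the second part, when $Y$ is tangent to the foliation in many directions. In characteristic $0$ one would apply an Ax--Schanuel theorem such as \cite{BCFN}. Here the degree of $Y$ can be a large power of $p$, and inseparability cannot be avoided. Proposition \ref{key}, the main new ingredient, shows that each excess tangency forces a factor $p$ in the multiplicity of $Y$ along the Hodge filtration. Since $m<p$, this factor outweighs the loss that the tangency causes in B\'ezout's theorem. The proof uses the shape of the $p$-curvature at a superspecial point.

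The other ingredients are known. Studying supersingular points through a differential equation goes back to Igusa \cite{Ig}. The auxiliary polynomial is a form of Stepanov's method. Its closest models are the bounds for multiplicative subgroups on curves in \cite{GV,HBK,CZ} and the work of Ghosh and Ward \cite{GW} on truncated hypergeometric series. Lemma \ref{stable} follows Philippon's proof of his zero estimate \cite{Ph}. Appendix \ref{app} rests on work of Chardin \cite{Cha} and of Chardin and Philippon \cite{CP}, and Walsh \cite{Wa} makes a similar use of such estimates in incidence geometry.

\subsection{Paper outline.}
Section 2 sets up the foliation and the B\'ezout inequalities. Section 3 proves the lower bound for multiplicities. Section 4 constructs the auxiliary polynomial. Sections 5 and 6 count the isolated and the non-isolated part, and Section 7 deduces the results above.

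\subsection{Future directions.}
Our results fall short of the full prediction in two ways. We do not remove the term $8c\sqrt{c/g}$ for any fixed $g$, and we prove no lower bound for an individual $V$. A lower bound for the Schottky hypersurface would give superspecial curves of genus $4$ in every large characteristic. The method also does not apply to ordinary isogeny classes.

\section{Preliminaries}

\subsection{The Shimura varieties.}\label{shimura}
In case C, $\mathscr S$ is the moduli scheme of principally polarized abelian varieties of dimension $g$ with symplectic level structure of level $n\ge3$, over $R=\mathbb Z[\zeta_n,1/2n]$. We let $\M$ be the space of symmetric $g\times g$ matrices and put $\gamma=g$.

In case A, $\mathscr S$ is a PEL moduli scheme \cite{Ko} of neat level and signature $(g,g')$ for an imaginary quadratic field $E$. It is taken over $R=\mathcal O_E[1/2n]$, where $n$ is divisible by all bad primes, and we only consider primes $p$ that are inert in $E$. We let $\M$ be the space of $g'\times g$ matrices and put $\gamma=g+g'$.

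In both cases $\mathscr S$ is smooth and quasi-projective of relative dimension
\begin{equation}\label{dim}
D=\dim\M\ge g\gamma/2.
\end{equation}
The trace pairing identifies $\M^\vee$ with the space of transposes of elements of $\M$. We fix a homomorphism $R\to k$. A point of $\mathscr S(k)$ is \emph{superspecial} if its abelian variety is a product of supersingular elliptic curves.

The degree of a closed set is the sum of the degrees of its irreducible components. The word \emph{bounded} and the symbols $O$, $\ll$, $\asymp$ refer to constants that depend only on $\mathscr S$ and $\Delta$. There are finitely many superspecial points for each $p$, so we may assume that $p$ exceeds any given constant.

\subsection{The horizontal foliation.}\label{foliation}
Let $H$ be the first de Rham cohomology of the universal abelian scheme in case C. In case A, let $H$ be the $\mathcal O_E$-eigenspace of this cohomology whose Hodge filtration has rank $g$. In both cases $\Fil\subset H$ has rank $g$.

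Cover $\mathscr S$ by finitely many affine opens $S$, each with \'etale coordinates and with a basis of $H$ whose first $g$ vectors span $\Fil$. In case C we take the basis to be symplectic. Fix a closed embedding of $S$ in an affine space. A function has degree at most $\delta$ if it is the restriction of a polynomial of degree at most $\delta$.

A matrix $y\in\M$ represents the subspace of $H$ spanned by the columns of $\binom1y$. For a vector field $\partial$ on $S$, write the Gauss--Manin connection as $\nabla_\partial=\partial+\left(\begin{smallmatrix}\alpha_1&\alpha_2\\ \alpha_3&\alpha_4\end{smallmatrix}\right)$. The \emph{horizontal lift} $\td$ is the vector field on $S\times\M$ that extends $\partial$ and satisfies
\begin{equation}\label{riccati}
\td(y)=-\alpha_3-\alpha_4y+y\alpha_1+y\alpha_2y .
\end{equation}
A section $y(z)$ is tangent to all horizontal lifts if and only if the corresponding subbundle is stable under $\nabla$. Lifting preserves brackets because $\nabla$ is integrable. The same definitions apply over any smooth subvariety of $S$. The Kodaira--Spencer map
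\[
\theta:T_S\longrightarrow\M\otimes\mathcal O_S,\qquad\theta(\partial)=\td(y)|_{y=0},
\]
is an isomorphism \cite[\S2.3.5]{Lan}.

Over $k$, the conjugate filtration $\Conj\subset H$ is a $\nabla$-stable subbundle of rank $g$. In case A the value of the rank uses that $p$ is inert, and in case C the subbundle is Lagrangian. A point $x$ is superspecial if and only if $\Conj_x=\Fil_x$, by \cite{Oo}. We use Katz's theorem \cite[Theorem 3.2]{Ka} on the $p$-curvature $\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$. It says that $\psi(\partial)$ kills $\Conj$, has image in $\Conj$, and induces a map $H/\Conj\to\Conj$ that is, up to sign, the Frobenius twist of the Kodaira--Spencer map of $\partial$.

\begin{lem}\label{tau}
Near a superspecial point $x\in S(k)$, let $\tau$ be the $\M$-valued function that represents $\Conj$, so that $\tau(x)=0$.
\begin{enumerate}
\item For a function $F(z,y)$ we have $\partial\big(F(z,\tau(z))\big)=(\td F)(z,\tau(z))$. In particular $d\tau_x=\theta_x$.
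\item Let $\partial$ be a vector field with $\partial^p=0$ on a smooth subvariety through $x$. Then
\[
\td^{\,p}(y)=(y-\tau)\,a(\partial)\,(y-\tau)
\]
for an $\M^\vee$-valued function $a(\partial)$ regular near $x$. The map $\partial_x\mapsto a(\partial)(x)$ is the restriction of a $p$-linear bijection $T_xS\to\M^\vee$.
\item There are matrices $A,B$ with entries of degree $O(p)$ such that, near every superspecial point of $S$, the matrix $A$ is invertible and $\tau=BA^{-1}$.
\item A subvariety $W\subseteq S_k$ of dimension $u$ contains $O(p^u\deg W)$ superspecial points.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) says that $\Conj$ is stable under $\nabla$. By Katz's theorem,
\[
\psi(\partial)=\binom1\tau\,a\,\begin{pmatrix}-\tau&1\end{pmatrix}=\begin{pmatrix}-a\tau&a\\-\tau a\tau&\tau a\end{pmatrix}
\]
for a matrix $a=a(\partial)$, and $\partial_x\mapsto a(x)$ is a $p$-linear bijection because the Kodaira--Spencer map is an isomorphism. If $\partial^p=0$, the derivation $\td^{\,p}$ is given by \eqref{riccati} with the blocks of $\psi(\partial)$ in place of the $\alpha_i$. This gives (2).

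For a coordinate vector field on $S$, the matrix $\psi(\partial)=\nabla_\partial^p$ has entries of degree $O(p)$. For a general $k$-linear combination of these matrices, the block $a$ has rank $g$ at every superspecial point. Take $A=aQ$ and $B=\tau aQ$, where $Q$ is a general constant matrix with $g$ columns. This proves (3). By (1), the superspecial points are isolated zeros of $B$. So (4) follows from B\'ezout's theorem applied to $u$ general combinations of the entries of $B$.
\end{proof}

Now let $V\subset S_k$ be irreducible, of bounded degree, codimension $c\ge1$ and dimension $d=D-c$. At a smooth point, the ideal of $V$ is generated by polynomials of bounded degree. Invert a nonzero maximal minor of their Jacobian matrix and adjoin its inverse as a new coordinate. This removes from $V$ a proper closed subset of bounded degree. Until Section \ref{final} we may therefore assume the following:
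\begin{quote}
$V$ is smooth, irreducible and closed in an affine space $\mathbb A^N$, where it is defined by equations of bounded degree. The first $d$ coordinates $x_1,\dots,x_d$ are \'etale coordinates on $V$, and the dual derivations $\partial_1,\dots,\partial_d$ raise degrees by a bounded amount.
\end{quote}
Here $N$ is bounded. The $\partial_t$ commute and satisfy $\partial_t^p=0$. Their lifts $\td_t$ commute and span a foliation $\mathcal F$ of rank $d$ on $V\times\M$.

\subsection{Degrees.}\label{degrees}
Compactify an affine space by a product of projective spaces, and fix an ample class $\mathcal L$. For an irreducible subvariety $Y$ put $\|Y\|=\mathcal L^{\dim Y}\cdot\overline Y$. A polynomial has \emph{size at most $\lambda$} if $\lambda\mathcal L$ minus its multidegree is nef. If $f_1,\dots,f_t$ have sizes at most $\lambda_1,\dots,\lambda_t$, then
\begin{equation}\label{bezout}
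\sum_W e(f_1,\dots,f_t;\mathcal O_{Y,W})\,\|W\|\le\lambda_1\cdots\lambda_t\,\|Y\|.
\end{equation}
Here $W$ runs over the components of $Y\cap\{f_1=\dots=f_t=0\}$ of codimension $t$ in $Y$, and $e$ is the Samuel multiplicity. To see this, intersect with one divisor at a time, first discarding the components that it contains; these contain no $W$. Compare \cite[\S12.3]{Fu}.

On $V\times\M\subset\mathbb P^N\times\mathbb P^D$ we use $\mathcal L=\mathcal O(T,m)$, for integers $1\le m\le T$ chosen in Section \ref{aux}. Thus $\|W\times0\|=T^{\dim W}\deg W$ for $W\subseteq V$. If $W\times0\subseteq Y$, we write $\mu_W(Y)$ for the multiplicity of $Y$ along $W\times0$. It is also the multiplicity of $Y$ at a general closed point of $W\times0$.

\begin{lem}\label{cut}
Let $Y\subseteq V\times\M$ be irreducible and closed, and let $Z\subseteq V$ be closed of pure dimension $e$. Then
\[
\sum_W\mu_W(Y)\deg W\ll\frac{\|Y\|\deg Z}{T^{u}\,m^{\dim Y-u}},
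\]
where $W\times0$ runs over the components of $Y\cap(Z\times0)$ of a given dimension $u$.
\end{lem}

\begin{proof}
We may assume that $Z$ is irreducible. Consider $Y\times Z$, with coordinates $(z,y,z')$ and class $\mathcal O(T,m,T)$. Then $\|Y\times Z\|\ll\|Y\|\,T^e\deg Z$. The diagonal copy of each $W$ is a component of $\{z=z',\,y=0\}$. The multiplicity of $Y\times Z$ along it is at least $\mu_W(Y)$, because multiplicities at closed points multiply in products.

The locus $z=z'$ has dimension at most $\dim Y$, so $e$ general linear forms in $z-z'$ cut $Y\times Z$ properly. Add $\dim Y-u$ general linear forms in $z-z'$ and $y$. Together they form a system of parameters along each $W$. The forms of the first kind have size at most $1/T$, and the others have size at most $1/m$. Now apply \eqref{bezout}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-curvature and multiplicities}

\begin{defn}
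Let $Y\subseteq V\times\M$ be irreducible and closed. At the generic point of $Y$, put
\[
\ell(Y)=\dim(T_Y\cap\mathcal F),\qquad\rho(Y)=\operatorname{codim}(T_Y+\mathcal F).
\]
\end{defn}

Thus $\rho(Y)$ measures the failure of $Y$ to be transversal to $\mathcal F$, and
\begin{equation}\label{dimY}
\dim Y=\ell(Y)+D-\rho(Y).
\end{equation}
We say that a closed set $Z\subseteq V$ is \emph{immersed} at $x$ if it becomes a union of smooth subvarieties on some \'etale neighborhood of $x$.

\begin{lem}\label{linear}
Let $U\subset\M$ be a subspace of codimension $\kappa\ge1$, and let $\mathfrak a\subseteq\M^\vee$ be a subspace of dimension $\ell$. The cone
\[
\{u\in\M:\ u\mathfrak au+U\ne\M\}
\]
has dimension at most $D+\kappa-\ell/\gamma$.
\end{lem}

\begin{proof}
The cone is the union, over $\nu\in\mathbb P(U^\perp)$, of the cones
\[
R(\nu,\mathfrak a)=\{u:\ \tr(\nu uau)=0\text{ for all }a\in\mathfrak a\}.
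\]
So it suffices to show that $R(\nu,\mathfrak a)$ has codimension at least $\ell/\gamma-1$ for all $\nu\neq0$ and all $\mathfrak a$ of dimension $\ell$. The pairs that violate this bound form a closed subset of $\mathbb P(\M^\vee)\times\Gr(\ell,\M^\vee)$. This subset is stable under $\mathrm{GL}_g$ in case C and under $\mathrm{GL}_g\times\mathrm{GL}_{g'}$ in case A. Every orbit closure in $\mathbb P(\M^\vee)$ contains a matrix of rank one, so we may assume that $\nu$ has rank one.

In case C, write $\nu=vv^t$. Then $\tr(\nu uau)=(uv)^ta(uv)$, and $u\mapsto uv$ maps $\M$ onto $k^\gamma$. In case A, write $\nu=vw^t$. Then $\tr(\nu uau)=(u^tw)^ta(uv)$, and $u\mapsto(u^tw,uv)$ maps $\M$ onto a hyperplane of $k^\gamma$. In both cases $\mathfrak a$ is an $\ell$-dimensional space of quadratic forms on $k^\gamma$, and $R(\nu,\mathfrak a)$ is the preimage of their common zero set $Q$.

Let $h$ be the codimension of $Q$. There are $\gamma-h$ linear forms that are algebraically independent on $Q$, and no nonzero quadratic form in these belongs to $\mathfrak a$. Hence
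\[
\ell\le\binom{\gamma+1}2-\binom{\gamma-h+1}2\le\gamma h.
\]
The codimension of $R(\nu,\mathfrak a)$ is at least $h-1\ge\ell/\gamma-1$.
\end{proof}

The next proposition is the main result of this section. It makes no assumption on the degrees of $Y$, $W$ or $Z$.

\begin{prop}\label{key}
Assume $p>(2D)^D$. Let $Y\subseteq V\times\M$ and $W\subseteq V$ be irreducible and closed, with $W\times0\subsetneq Y$. Let $j$ be the codimension of $W$ in $V$. There is an integer $w\ge0$ with the following properties.
\begin{enumerate}
\item $\mu_W(Y)\ge p^w$ and $\rho(Y)\le c+j+w$.
\item Suppose that $W$ contains a superspecial point $x$, and that $W$ lies in a closed set $Z\subseteq V$ of pure codimension $i$ that is immersed at $x$. If $\ell(Y)>\gamma(2c+i+j+w)$, then
\[
\rho(Y)\le j-i+w.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\ell=\ell(Y)$ and $\rho=\rho(Y)$. Differentials are taken over $k$ unless indicated otherwise.

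\textbf{Step 1.} We find two relations on $Y$. The covectors that kill $\mathcal F$ are the forms
\[
\omega_\nu=\Big\langle\nu,\ dy-\sum_t\td_t(y)\,dx_t\Big\rangle,\qquad\nu\in\M^\vee\otimes k(Y).
\]
So the space $\mathcal N$ of those $\nu$ with
\begin{equation}\label{rel1}
\omega_\nu=0\quad\text{in }\Omega_{k(Y)}
\end{equation}
has dimension $\rho$. The space $\mathcal D$ of those $\xi\in k(Y)^d$ for which $\sum\xi_t\td_t$ is tangent to $Y$ has dimension $\ell$.

Put $v_t=\td_t^{\,p}(y)$, a regular $\M$-valued function on $V\times\M$. Lift $\xi\in\mathcal D$ to the local ring of $V\times\M$ along $Y$. The derivation $\sum\xi_t\td_t$ preserves the ideal of $Y$, hence so does its $p$-th power. By the formulas of Jacobson and Hochschild, this $p$-th power is congruent to $\sum\xi_t^p\td_t^{\,p}$ modulo $\mathcal F$. Therefore
\begin{equation}\label{rel2}
\sum_t\xi_t^p\,\langle\nu,v_t\rangle=0\qquad(\nu\in\mathcal N,\ \xi\in\mathcal D).
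\end{equation}

\textbf{Step 2.} We specialize these relations to $W$. Let $K=k(W)$. Blow up the closed point of $\Spec\mathcal O_{Y,W\times0}$ and normalize. Choose a component of the exceptional divisor, with discrete valuation ring $\mathcal O\subset k(Y)$ and residue field $L$.

The multiplicity $\mu_W(Y)$ is the degree over $K$ of the exceptional divisor \cite[\S4.3]{Fu}. So a general linear projection makes $L$ a finite extension, of degree at most $\mu_W(Y)$, of a purely transcendental extension $K'$ of $K$. Define
\[
w=\dim_L\ker(\Omega_K\otimes L\to\Omega_L).
\]
The map $\Omega_K\otimes L\to\Omega_{K'}\otimes L$ is injective, and $\Omega_{K'}\otimes L$ has the same dimension as $\Omega_L$. Hence $w\le\dim\Omega_{L/K'}$, and
\[
p^w\le[L:L^pK']\le\mu_W(Y).
\]

Take the $\mathcal O$-integral vectors of $\mathcal N$ and $\mathcal D$ and reduce them modulo the maximal ideal. We obtain subspaces $\mathcal N_L\subseteq\M^\vee\otimes L$ and $\mathcal D_L\subseteq L^d$ of dimensions $\rho$ and $\ell$. Relation \eqref{rel2} holds for them, with $y=0$.

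Since $\Omega_{\mathcal O}$ is free, \eqref{rel1} also specializes. Identify $\M^\vee\otimes L$ with $\Omega_S\otimes L$ by means of $\theta$. Then \eqref{rel1} says that $\mathcal N_L$ lies in the kernel of $\Omega_S\otimes L\to\Omega_L$. This map has rank
\[
e'=\dim W-w=D-c-j-w,
\]
so its kernel has dimension $c+j+w$. This proves (1).

\textbf{Step 3.} Assume the hypotheses of (2). Pass to an \'etale neighborhood of $x$, replace $W$ by a component through $x$, and replace $Z$ by a smooth component containing $W$. This replaces $L$ by a finite separable extension, which changes none of the dimensions in Step 2. Let $\eta\in Z(L)$ be the resulting point. The normal bundle of $Z$ in $S$ is
\[
\mathcal E=(\M\otimes\mathcal O_Z)/\theta(T_Z),
\]
of rank $\kappa=c+i$. The conormal space $\mathcal E_\eta^\vee$ also lies in the kernel considered in Step 2. So (2) follows if $\mathcal N_L\cap\mathcal E_\eta^\vee=0$. Suppose that this intersection is nonzero.

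Let $n_t$ be the section of $\mathcal E$ given by $v_t|_{y=0}$. Put $G=\Gr(\ell,d)$. Let $\mathcal R\subseteq Z\times G$ be the scheme of pairs $(z,\mathfrak c)$ for which
\[
\mathfrak c\longrightarrow\mathcal E_z,\qquad\xi\longmapsto\sum_t\xi_tn_t(z)
\]
is not surjective. It is defined by $\kappa\times\kappa$ minors. Let $\mathfrak c_L\in G(L^p)$ be the Frobenius twist of $\mathcal D_L$. By \eqref{rel2} and our supposition, $(\eta,\mathfrak c_L)\in\mathcal R(L)$. As $G$ is proper, this point specializes to a point $(x,\mathfrak c_0)\in\mathcal R(k)$.

We compute $\mathcal R$ to leading order there. Put
\[
U=\theta(T_xZ),\qquad\mathfrak a=\Big\{\sum_t\xi_t\,a(\partial_t)(x):\ \xi\in\mathfrak c_0\Big\}.
\]
By Lemma \ref{tau}, we have $\dim\mathfrak a=\ell$ and $v_t|_{y=0}=\tau a(\partial_t)\tau$, with $d\tau_x=\theta_x$. So the Taylor expansion of $n_t$ at $x$ begins with the quadratic map
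\[
U\longrightarrow\M/U,\qquad u\longmapsto u\,a(\partial_t)(x)\,u.
\]
The minors defining the fiber of $\mathcal R$ over $\mathfrak c_0$ therefore vanish to order at least $2\kappa$ at $x$. Their parts of degree $2\kappa$ define the cone $\{u\in U:u\mathfrak au+U\ne\M\}$. By Lemma \ref{linear} and the hypothesis on $\ell$, the dimension $e$ of this cone satisfies
\[
e\le D+\kappa-\ell/\gamma<e'.
\]

Choose functions $\varphi_1,\dots,\varphi_e$ on $Z$ that vanish at $x$ and have general differentials there. Consider
\[
\Phi=(\varphi,\mathrm{pr}_G):\mathcal R\longrightarrow\mathbb A^e\times G.
\]
The initial ideal of the fiber of $\Phi$ at $(x,\mathfrak c_0)$ contains forms of degree at most $2\kappa$ whose only common zero is the origin. So this fiber has length at most $M=(2D)^D$ at that point.

The same bound holds at $(\eta,\mathfrak c_L)$. Indeed, let $(\mathcal O',\mathfrak m')$ be the local ring at a point of the fiber of $\Phi$ through it, after base change to a field over which the point is rational. The dimension of $\mathcal O'/\mathfrak m'^{M+1}$ is the fiber dimension of a coherent sheaf of relative principal parts, so it is upper semicontinuous. When it is at most $M$, Nakayama's lemma shows that $\mathcal O'$ has length at most $M$.

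\textbf{Step 4.} We show that the length at $(\eta,\mathfrak c_L)$ is at least $p$. Let $\mathcal R_L$ be the fiber of $\mathcal R$ over $\mathfrak c_L\in G(L)$. Since $\mathfrak c_L$ is defined over $L^p$, base change of the point $(\eta,\mathfrak c_L)$ gives an $L$-morphism
\[
\Spec(L\otimes_{L^p}L)\longrightarrow\mathcal R_L
\]
supported at $\eta$. Here $L$ acts through the second factor, and a function $z$ on $Z$ pulls back to $z(\eta)\otimes1$. Let $Q$ be the image of $\mathcal O_{\mathcal R_L,\eta}$ in $L\otimes_{L^p}L$.

By Step 2, there are $e'$ functions on $Z$ whose differentials are independent in $\Omega_L$. Their values at $\eta$ are $p$-independent, so $\dim_LQ\ge p^{e'}$. Every element of the maximal ideal of $Q$ has $p$-th power zero. Taking the quotient by such an element therefore divides the dimension by at most $p$. Hence the quotient of $Q$ by the $e$ elements $\varphi_t-\varphi_t(\eta)$ has dimension at least $p^{e'-e}\ge p$.

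This algebra is a quotient of the local ring of the fiber of $\Phi$ at $(\eta,\mathfrak c_L)$. Since $p>M$, this contradicts Step 3.
\end{proof}

\section{The auxiliary polynomial}\label{aux}

\subsection{Choice of parameters.}
In Sections 4--6 we assume $1\le c\le g/64$. Put
\[
r=\big\lceil\sqrt{cg}/3\big\rceil,\qquad\ell_0=\gamma(4r+3c),\qquad b=\ell_0+2c.
\]
Using \eqref{dim} and $\sqrt{c/g}\le1/8$, we find
\begin{equation}\label{numerics}
\frac cr\le3\sqrt{\frac cg},\qquad
\frac{b+c}D\le\frac{2(4r+3c)}g+\frac cg\le\frac83\sqrt{\frac cg}+\frac{15c}g\le5\sqrt{\frac cg}.
\end{equation}
In particular $c<r$ and $b<d$. Also $r\le\gamma$, so $r^2<b$. Next put
\[
T=\lfloor p^{1-c/r}\rfloor,\qquad m=\lceil C_0T^{d/D}\rceil,\qquad\Theta=T\,(T/m)^r,
\]
where the constant $C_0$ is chosen in Lemma \ref{siegel}. For large $p$ we have $m\le T\le\Theta<p$, and
\begin{equation}\label{sizes}
m^D\asymp T^d,\qquad T/m\asymp T^{c/D},\qquad(T/m)^d\asymp m^c,\qquad(\Theta/p)^r\ll p^{-c(1-r^2/D)}.
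\end{equation}

\subsection{Construction.}
The Pl\"ucker coordinates of $\binom1y$ are $1$ and the minors of $y$. Let $\mathcal P$ be the $\mathcal O(V)$-span of the products of $m$ Pl\"ucker coordinates. It contains every polynomial of degree at most $m$ in $y$, and all its elements have degree at most $gm$ in $y$.

The connection acts on Pl\"ucker forms of degree $m$. On $\mathcal P$ this action is given by the commuting operators
\[
\nabla_t=\td_t-m\tr(\alpha_1+\alpha_2y),
\]
where $\alpha_1,\alpha_2$ are the blocks attached to $\partial_t$. Thus $\nabla_t$ preserves $\mathcal P$ and raises the degree in the coordinates of $V$ by a bounded amount, independent of $m$. The operators $\nabla_t$ and $\td_t$ differ by a function. So for any $P$ and $s$, the $\nabla^\beta P$ with $|\beta|\le s$ generate the same ideal as the $\td^{\,\beta}P$ with $|\beta|\le s$.

\begin{lem}\label{siegel}
If $C_0$ is large enough, there is a nonzero $P\in\mathcal P$, of degree at most $T$ in the coordinates of $V$, such that $\nabla^\beta P$ vanishes on $V\times0$ for all $|\beta|\le(d+D+1)T$.
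\end{lem}

\begin{proof}
Look for $P$ among the polynomials of degree at most $T$ in $x_1,\dots,x_d$ and at most $m$ in $y$. They form a space of dimension $\gg C_0^DT^{2d}$. There are $O(T^d)$ multi-indices $\beta$. Each $\nabla^\beta P|_{y=0}$ is a function of degree $O(T)$ on $V$, and such functions form a space of dimension $O(T^d)$ by Lemma \ref{interp}(1). So there are $O(T^{2d})$ linear conditions, with a constant independent of $C_0$.
\end{proof}

For $0\le t\le d+D+1$, let $J_t$ be the ideal generated by the $\nabla^\beta P$ with $|\beta|\le tT$, and let $B_t\subsetneq V\times\M$ be its zero set. These generators have bounded size in the sense of Section \ref{degrees}, and every $B_t$ contains $V\times0$. Call an irreducible closed set $Y$ \emph{stable} if it is a component of both $B_t$ and $B_{t+1}$ for some $t<d+D$.

\begin{lem}\label{stable}
\begin{enumerate}
\item Every irreducible closed subset of $B_{d+D}$ lies in a stable variety.
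\item For each $\ell$, the sum of $\|Y\|$ over the stable $Y$ with $\ell(Y)=\ell$ is $O(T^{d+\ell})$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the largest dimension of a component of $B_t$ containing the given subset. It is non-increasing in $t$ and lies between $0$ and $d+D-1$. So it takes the same value at $t$ and $t+1$ for some $t<d+D$. This proves (1).

For (2), let $Y$ be a component of $B_t$ and $B_{t+1}$. Let $(\mathcal O,\mathfrak m)$ be the local ring of $V\times\M$ along $Y$, and put $s=d-\ell$. The image of $\mathcal F$ in the normal space of $Y$ has dimension $s$. So, after renumbering, there are $f_1,\dots,f_s\in\mathfrak m$ with $\td_if_j\equiv\delta_{ij}$ modulo $\mathfrak m$ for $i,j\le s$.

For $\beta\in\mathbb N^s$ with $|\beta|\le T$, the operator $\td^{\,\beta}$ maps $J_t$ into $J_{t+1}\subseteq\mathfrak m$. It also maps $f^{\beta'}\mathcal O$ into $\mathfrak m$ whenever $|\beta'|\ge|\beta|$ and $\beta'\ne\beta$. On the other hand, $\td^{\,\beta}f^\beta\equiv\beta!$ is a unit, because $T<p$. So adjoining the monomials $f^\beta$ to $J_t$ in order of decreasing degree gives a strictly increasing chain of ideals. Hence $\mathcal O/J_t$ has length at least $\binom{T+s}s\gg T^{d-\ell}$.

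Apply \eqref{bezout} to $V\times\M$ and to general combinations of the generators of $J_t$, once for each $t$ and each codimension. Since $\mathcal O$ is regular, the multiplicity there is at least the length just estimated. We obtain
\[
T^{d-\ell}\sum\|Y\|\ll\|V\times\M\|\ll T^dm^D\ll T^{2d}.\qedhere
\]
\end{proof}

\begin{cor}\label{sum}
Let $Z\subseteq V$ be closed and of pure dimension, and fix $\rho$ and $j$. Then
\[
\sum_Y\sum_W\mu_W(Y)\deg W\ll(T/m)^j\,m^\rho\deg Z.
\]
Here $Y$ runs over the stable varieties with $\rho(Y)=\rho$, and $W\times0$ runs over the components of $Y\cap(Z\times0)$ of dimension $d-j$.
\end{cor}

\begin{proof}
By \eqref{dimY}, we have $\dim Y-(d-j)=\ell(Y)+c+j-\rho$. By Lemmas \ref{cut} and \ref{stable}, the $Y$ with $\ell(Y)=\ell$ contribute
\[
\ll\frac{T^{d+\ell}\deg Z}{T^{d-j}\,m^{\ell+c+j-\rho}}=(T/m)^{\ell+j}\,m^{\rho-c}\deg Z.
\]
Finally $(T/m)^\ell\le(T/m)^d\ll m^c$.
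\end{proof}

\section{The isolated part}

Let $\Lambda\subset\M$ be the zero set of $b$ general linear forms $\lambda_1,\dots,\lambda_b$. There are finitely many stable varieties and finitely many superspecial points, so we can arrange the following.
\begin{itemize}
\item For each stable $Y$, the components of $Y\cap(V\times\Lambda)$ not contained in $V\times0$ have codimension $b$ in $Y$.
\item At each superspecial point of $V$, the functions $\lambda_t(\tau)$ have independent differentials on $V$.
\end{itemize}
The second condition can be met because $d\tau$ is injective there and $b<d$. Call a superspecial point $x\in V$ \emph{isolated} if the sets $B_{d+D}\cap(V\times\Lambda)$ and $V\times0$ agree near $(x,0)$.

\begin{prop}\label{isolated}
The number of isolated points is $O\big(p^d(m/T)^{d-b}\big)$.
\end{prop}

\begin{proof}
Let $F=\nabla^\beta P$ be one of the generators of $J_{d+D}$. By Lemma \ref{tau}(3), near the superspecial points,
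\[
F^*(z)=(\det A)^{gm}\,F(z,\tau(z))
\]
is given by a single polynomial of degree $O(mp)$. Likewise $\lambda_t^*=(\det A)\,\lambda_t(\tau)$ has degree $O(p)$.

For $|\beta'|\le T$, the function $\td^{\,\beta'}F$ lies in $J_{d+D+1}$, so it vanishes on $V\times0$. By Lemma \ref{tau}(1), all derivatives of $F(z,\tau(z))$ of order at most $T$ vanish at each superspecial point. Since $T<p$, the function $F^*$ vanishes there to order greater than $T$.

Let $x$ be isolated. A common zero $z$ of all the $F^*$ and $\lambda_t^*$ near $x$ satisfies $(z,\tau(z))\in B_{d+D}\cap(V\times\Lambda)$. Hence $\tau(z)=0$, and so $z=x$. It follows that the $\lambda_t^*$, together with $d-b$ general combinations of the $F^*$, form a system of parameters at every isolated point. Its multiplicity is at least $T^{d-b}$. By B\'ezout's theorem, the sum of these multiplicities is $O\big(p^b(mp)^{d-b}\big)$.
\end{proof}

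\section{The non-isolated part}

\begin{prop}\label{nonisolated}
There is a proper closed subset $V^\flat\subset V$ of bounded degree such that the number of non-isolated superspecial points outside $V^\flat$ is
\[
\ll p^dm^{-c}+p^d(\Theta/p)^r(\log p)^r.
\]
\end{prop}

The hardest case is treated in the next lemma. Let $\Sigma'$ be the set of superspecial points $x\in V$ such that $(x,0)$ lies on a stable variety $Y\not\subseteq V\times0$ with
\begin{equation}\label{hard}
\ell(Y)\ge\ell_0\qquad\text{and}\qquad1\le\rho(Y)<2r+c.
\end{equation}

\begin{lem}\label{confine}
We have $\#\Sigma'\ll p^d(\Theta/p)^r(\log p)^r$.
\end{lem}

\begin{proof}
Call a subset of $\Sigma'$ \emph{$i$-confined} if it lies in a closed set $X\subseteq V$, defined by polynomials of degree $O(\Theta)$, that has codimension at least $i$ in $V$ at each point of the subset. The implied constant may depend on $i\le r$. The set $\Sigma'$ itself is $0$-confined. Fix $i<r$ and an $i$-confined set, and let $X$ be as in the definition.

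\textbf{Step 1.} Let $Z$ be a nonempty union of components of $X$ of codimension $i$. We claim that some polynomial of degree $O(\Theta)$ vanishes on $\Sigma'\cap Z$, while the components of $Z$ on which it vanishes identically have total degree at most $\frac12\deg Z$. The constant will not depend on $Z$.

By Lemma \ref{interp}(3), $Z$ is immersed outside a closed set $Z^\flat$ of pure codimension one in $Z$, with $\deg Z^\flat\ll\Theta\deg Z$. Let $x\in\Sigma'\cap(Z\setminus Z^\flat)$. Choose $Y$ as in the definition of $\Sigma'$, and a component $W\times0$ of $Y\cap(Z\times0)$ through $(x,0)$. Let $j\ge i$ be the codimension of $W$ in $V$, and let $w$ be given by Proposition \ref{key}. Then
\[
\rho(Y)\le j-i+w.
\]
Indeed, this follows from \eqref{hard} if $j-i+w\ge2r+c$. Otherwise
\[
\gamma(2c+i+j+w)<\gamma(2c+2i+2r+c)<\ell_0\le\ell(Y),
\]
and Proposition \ref{key}(2) applies.

Consequently $\mu_W(Y)\ge p^{w_0}$, where $w_0=\max(0,\rho(Y)-j+i)$. By Corollary \ref{sum}, the varieties $W$ obtained in this way with given $j$ and $\rho(Y)$ have total degree
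\[
\ll(T/m)^j\,m^{j-i+w_0}\,p^{-w_0}\deg Z=T^{j-i}\,(T/m)^i\,(m/p)^{w_0}\deg Z.
\]
For $j>i$, the right side is at most $\Theta^{j-i}\deg Z$. For $j=i$, we have $w_0\ge1$, so it is at most $(\Theta/p)\deg Z$.

Let $\Omega$ be the union of $Z^\flat$ and all these $W$. It contains $\Sigma'\cap Z$. Put $\nu=\lceil K\Theta\rceil$ for a large constant $K$. By Lemma \ref{interp}(1), the Hilbert function of $\Omega$ satisfies
\[
h_\Omega(\nu)\ll\Big(\frac1K+\frac\Theta p\Big)\nu^{d-i}\deg Z,
\]
with a constant independent of $K$.

Let $Z'$ be the union of the components of $Z$ that lie in every hypersurface of degree at most $\nu$ containing $\Omega$. Then $h_{Z'}(\nu)\le h_\Omega(\nu)$. For large $K$, Lemma \ref{interp}(2) gives $h_{Z'}(\nu)\gg\nu^{d-i}\deg Z'$. Since $\Theta/p\to0$, we get $\deg Z'\le\frac12\deg Z$ when $K$ and $p$ are large. A general polynomial of degree at most $\nu$ vanishing on $\Omega$ proves the claim.

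\textbf{Step 2.} We split the given $i$-confined set into $O(\log p)$ sets that are $(i+1)$-confined. Let $Z_0$ be the union of all components of $X$ of codimension $i$. Given $Z_t\neq\emptyset$, let $f_t$ be the polynomial that Step 1 provides for it. Let $Z_{t+1}$ be the union of the components of $Z_t$ on which $f_t$ vanishes identically. As $\deg Z_0\ll\Theta^i$, we reach the empty set after $O(\log p)$ steps.

The points of our set outside $Z_0$ are already $(i+1)$-confined. Its points in $Z_t\setminus Z_{t+1}$ lie in $X\cap\{f_0=\dots=f_t=0\}$. A component of this intersection of codimension $i$ through one of these points would be a component of $Z_{t+1}$, which is impossible. So these points are also $(i+1)$-confined.

\textbf{Step 3.} By induction, $\Sigma'$ is a union of $O((\log p)^r)$ sets that are $r$-confined. In a closed set defined by polynomials of degree $O(\Theta)$, the components of codimension $j$ have total degree $O(\Theta^j)$. By Lemma \ref{tau}(4), they contain $O(\Theta^jp^{d-j})$ superspecial points. Summing over $j\ge r$ gives $O(p^d(\Theta/p)^r)$ for each $r$-confined set.
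\end{proof}

\begin{proof}[Proof of Proposition \ref{nonisolated}]
Let $x$ be non-isolated. Then $(x,0)$ lies on an irreducible closed subset of $B_{d+D}\cap(V\times\Lambda)$ that is not contained in $V\times0$. By Lemma \ref{stable}(1), there are a stable $Y$ and a component $Y'$ of $Y\cap(V\times\Lambda)$ with
\[
(x,0)\in Y'\not\subseteq V\times0.
\]
We count the points $x$ according to $\ell=\ell(Y)$ and $\rho=\rho(Y)$, which take boundedly many values.

\textbf{Case 1.} Suppose $\ell<\ell_0$. The variety $Y'$ has codimension $b$ in $Y$, and each $\lambda_t$ has size at most $1/m$. By \eqref{bezout} and Lemma \ref{stable}(2), the sum of $\|Y'\|$ over all such $Y'$ is $O(T^{d+\ell}m^{-b})$. By Lemmas \ref{cut} and \ref{tau}(4), each $Y'$ accounts for $O((p/T)^d\|Y'\|)$ points. The total is
\[
\ll p^d\,T^\ell m^{-b}\ll p^d\,m^{\ell+c-b}\le p^dm^{-c}.
\]

\textbf{Case 2.} Suppose $\rho=0$. Then $\dim Y=\ell+D$, and $\ell<d$ because $Y\ne V\times\M$. Let $V_Y$ be the closure of the image of $Y$ in $V$, and let $u\ge\ell$ be its dimension. We have
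\[
\|Y\|\ge T^u\,m^{\ell+D-u}\deg V_Y\gg T^{d+\ell}\,(T/m)^{u-\ell}\deg V_Y.
\]
So Lemma \ref{stable}(2) gives $\sum_Y(T/m)^{u-\ell}\deg V_Y\ll1$. For large $p$ this forces $u=\ell<d$. We take $V^\flat$ to be the union of these $V_Y$.

\textbf{Case 3.} Suppose $\rho\ge2r+c$. Let $W\times0$ be a component of $Y\cap(V\times0)$, of dimension $d-j$. By Proposition \ref{key}(1), we have $\mu_W(Y)\ge p^{w_0}$, where $w_0=\max(0,\rho-c-j)$. Apply Corollary \ref{sum} with $Z=V$, and then Lemma \ref{tau}(4). The number of superspecial points on all such $W$ is
\[
\ll p^{d-j}\,(T/m)^j\,m^{c+j+w_0}\,p^{-w_0}\le p^d\,m^c\,(T/p)^{j+w_0}.
\]
Now $j+w_0\ge\rho-c\ge2r$ and $(T/p)^{2r}\le p^{-2c}$. So this number is $O(p^{d-c})$, and hence $O(p^dm^{-c})$.

\textbf{Case 4.} In the remaining case $Y$ satisfies \eqref{hard}. Thus $x\in\Sigma'$, and Lemma \ref{confine} applies.
\end{proof}

\section{Proof of the main theorem}\label{final}

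\subsection{Induction on the codimension.}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\phi(c)=\max\big(c,\ 2c-8c\sqrt{c/g}\big)$. The second entry is the larger one exactly when $c\le g/64$, and it is increasing in that range. So $\phi$ is increasing.

We show by descending induction on $c$, for all $\Delta$ at once, that a subvariety of codimension $c$ and bounded degree has $O(p^{D-\phi(c)})$ superspecial points. We may work in one chart $S$ and with an irreducible subvariety. If $c>g/64$ or $c=0$, this is Lemma \ref{tau}(4).

Let $1\le c\le g/64$. By induction, we may discard any proper closed subset of bounded degree. So we may assume that $V$ is as in Section \ref{foliation}, and we may ignore the set $V^\flat$. By \eqref{sizes} and \eqref{numerics}, Proposition \ref{isolated} bounds the number of isolated points by $O(p^{d-\sigma})$, where
\[
\sigma=c\Big(1-\frac cr\Big)\Big(1-\frac{b+c}D\Big)\ge c\Big(1-8\sqrt{\frac cg}\Big).
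\]

The two terms in Proposition \ref{nonisolated} satisfy the same bound. For the first, we have $m^{-c}\asymp(m/T)^d\le(m/T)^{d-b}$. For the second, we have $(\Theta/p)^r\ll p^{-c(1-r^2/D)}$, and $c(1-r^2/D)>\sigma$ because $r^2<b$. The strict inequality absorbs the power of $\log p$. Since $d-\sigma\le D-\phi(c)$, the induction is complete.
\end{proof}

\subsection{Values of modular functions.}

\begin{proof}[Proof of Corollary \ref{values}]
The mass formula \cite{Ek} gives $\#\Sigma\asymp p^D$. For large $p$, the complement of $U$ contains $O(p^{D-1})$ superspecial points by Lemma \ref{tau}(4). So $\#\Sigma_U\asymp p^D$. Superspecial points of the coarse moduli space are defined over $\mathbb F_q$, hence so are the values of $f$.

By flatness, the nonempty fibers of $f$ have codimension $c$. The closures of their preimages in a fixed $\mathscr S$ have bounded degree. So Theorem \ref{main} gives the upper bound in (1), and the lower bound is the pigeonhole principle. Part (2) follows from the upper bound.

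For (3), let $\pi(t)$ be the proportion of $\Sigma_U$ on which $f=t$. Parseval's identity gives
\[
\sum_\chi\Big|\sum_t\pi(t)\chi(t)\Big|^2=q^c\sum_t\pi(t)^2\le q^c\max_t\pi(t)\ll q^{c\epsilon}.
\]
Thus only $O(q^{c\epsilon+2\delta})$ of the inner sums can exceed $q^{-\delta}$ in absolute value.
\end{proof}

\appendix
\section{Hilbert functions}\label{app}

For a closed set $Z\subseteq\mathbb A^N_k$, let $h_Z(\nu)$ be the dimension of the space of functions on $Z$ given by polynomials of degree at most $\nu$. It is subadditive under unions. Part (1) below is Chardin's theorem \cite{Cha}, and part (2) is a form of the lower bound of Chardin and Philippon \cite{CP}. We prove (2) because the same argument gives (3).

\begin{lem}\label{interp}
Let $Z\subsetneq\mathbb A^N_k$ be closed and of pure dimension $e$.
\begin{enumerate}
\item We have $h_Z(\nu)\le\binom{\nu+e}e\deg Z$.
\end{enumerate}
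Suppose moreover that $Z$ is a union of irreducible components of the zero set of some polynomials of degree at most $\delta$.
\begin{enumerate}
\setcounter{enumi}{1}
\item For $\nu\ge N\delta$, we have $h_Z(\nu)\ge\binom{\nu-N\delta+e}e\deg Z$.
\item There is a closed set $Z^\flat\subset Z$, empty or of pure dimension $e-1$, such that $\deg Z^\flat\le2N\delta\deg Z$ and $Z$ is immersed at every point outside $Z^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=\deg Z$. After a general linear change of coordinates, the projection $\pi$ to the first $e$ coordinates is finite on the projective closure of $Z$ and generically \'etale of degree $s$. Let $K$ be the function field of $\mathbb A^e$, and write $z$ for the remaining $N-e$ coordinates. The generic fiber $Z_K$ consists of isolated zeros of $N-e$ general combinations $f_i$ of the given polynomials. Let $Q$ be the product of the local rings of $K[z]/(f)$ at these zeros.

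Write $f_i(z)-f_i(z')=\sum_ja_{ij}(z,z')(z_j-z_j')$ with $\deg a_{ij}<\delta$. By the theorem of Scheja and Storch on complete intersections \cite{SS}, the element $\det(a_{ij})\in Q\otimes_KQ$ induces an isomorphism $\operatorname{Hom}_K(Q,K)\to Q$. Hence $Q$ is spanned over $K$ by monomials of degree at most $N\delta$. So its quotient $\mathcal O(Z_K)$ has a basis $b_1,\dots,b_s$ of such monomials. The products of the $b_i$ with monomials of degree at most $\nu-N\delta$ in the first $e$ coordinates are linearly independent on $Z$. This proves (2).

The discriminant $\det(\operatorname{Tr}(b_ib_j))$ is a nonzero polynomial on $\mathbb A^e$. Its degree is at most $2sN\delta$, since $\pi$ is finite on the projective closure and so the trace does not increase degrees. Let $\widetilde Z$ be the normalization of $Z$. By purity of the branch locus, the set where $\widetilde Z\to\mathbb A^e$ is not \'etale is a divisor. Its push-forward, with reduced structure, is bounded by the discriminant divisor of $\widetilde Z$, and hence by the divisor of $\det(\operatorname{Tr}(b_ib_j))$.

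Let $Z^\flat$ be the image in $Z$ of this non-\'etale locus. A finite linear projection preserves degrees of cycles, so $\deg Z^\flat\le2sN\delta$. Over $Z\setminus Z^\flat$, the variety $\widetilde Z$ is smooth, and it is finite and unramified over $Z$. A finite unramified morphism is, \'etale locally on the target, a disjoint union of closed immersions. This proves (3).
\end{proof}

\end{document}
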